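\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\POm}{P\Omega}
\DeclareMathOperator{\PGamL}{P\Gamma L}
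\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fpr}{fpr}

\begin{document}

\title[The limiting probability of generation]{The Limiting Probability of Generation in Finite Almost Simple Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a finite simple group of Lie type and let $x,y\in\Aut(S)$ with $x\ne1$. Fulman, Garzoni and Guralnick proved that, for $S$ large, $x$ and a random element of $Sy$ generate a group containing $S$ with probability bounded away from $0$. We determine this probability asymptotically, for all $x$ and $y$. For a classical group it is an explicit rational function of the field size and the codimension of the largest eigenspace of $x$, up to an error with optimal exponent. It follows that their lower bound can be taken to be any constant less than $1/6$, and cannot be taken to be $1/6$. The main step is an exact computation of the average M\"obius function of the lattice of invariant subspaces.
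\end{abstract}

\maketitle

\section{Introduction}

Every finite simple group is generated by two elements, and two random elements generate with probability tending to $1$ with the order of the group \cite{Di,KLu,LS1}. One of the two generators can also be prescribed: by a theorem of Guralnick and Kantor \cite{GK}, any nontrivial element will do. It is natural to ask how many partners a prescribed element has.

For a nonabelian finite simple group $S$ and $x,y\in\Aut(S)$, write
\[
P(x,y)=\frac{|\{g\in Sy : \gen{x,g}=\gen{S,x,y}\}|}{|S|}.
\]
In alternating groups the answer depends on the proportion of points fixed by $x$ (see Babai--Hayes \cite{BH}), and $P(x,y)$ can be arbitrarily small. Groups of Lie type behave better. Fulman, Garzoni and Guralnick \cite[Theorem 1.1]{FGG} proved that there is an absolute constant $\epsilon>0$ such that $P(x,y)\ge\epsilon$ whenever $S$ is of Lie type and large enough and $x\neq1$. They also showed that $P(x,y)\to1$ as the field size grows, which for inner $x$ and $y$ goes back to \cite{GKS,LS2}. Over a fixed field their argument is a union bound, and it does not give the size of $P(x,y)$.

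In this paper we find the best constant.

\begin{theorem}\label{t:main}
Let $S$ be a finite simple group of Lie type, and let $x,y\in\Aut(S)$ with $x\ne1$. Then, uniformly in $x$ and $y$,
\[
P(x,y)\ge \tfrac16-o(1)\qquad\text{as }|S|\to\infty .
\]
If $S=\Sp_n(2)$ with $n\ge6$ and $x$ is a transvection, then $P(x,y)<1/6$, and $P(x,y)\to1/6$ as $n\to\infty$. In all other cases $P(x,y)\ge\frac13-o(1)$.
\end{theorem}

Thus \cite[Theorem 1.1]{FGG} holds with a given $\epsilon$ if and only if $\epsilon<1/6$.

Theorem~\ref{t:main} comes from an asymptotic formula for $P(x,y)$. Let $S$ be a classical group over $\F_q$ with natural module $\F_Q^n$, where $n>8$. Here $Q=q^2$ if $S$ is unitary and $Q=q$ otherwise. If $x$ is induced by a linear transformation of the natural module, let $\nu(x)$ be the least codimension of an eigenspace of that transformation over the algebraic closure. Otherwise let $\nu(x)=\infty$. Put
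\[
z=Q^{-\nu(x)}\in[0,\tfrac12].
\]

\begin{theorem}\label{t:formula}
There is an absolute constant $C$ with the following property. Let $S$ be a finite simple classical group with natural module $\F_Q^n$, $n>8$, and let $x,y\in\Aut(S)$ with $x\ne1$. Then
\[
|P(x,y)-f(z)|\le (nq)^C\,Q^{-n/2},
\]
where $f$ is given in Table~\ref{table}. The factor $Q^{-n/2}$ cannot be replaced by $Q^{-cn}$ for any $c>1/2$.
\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
$S$ & Conditions & $f(z)$\\ \hline
$\PSL_n(q)$ & $y\in\PGamL_n(q)$ & $(1-z)/(1+z)$\\
 & $y\notin\PGamL_n(q)$ & $(1-z^2)/(1+z^2)$\\
$\PSU_n(q)$ & & $(1-z)/(1+z)$\\
$\PSp_n(q)$ & $q$ odd & $1-z$\\
 & $q$ even & $(1-z)^2/(1+z)$\\
$\POm^\varepsilon_n(q)$ & $q$ odd, $y$ preserves both classes of points & $(1-z)/(1+z)^2$\\
 & $q$ odd, $y$ swaps the two classes of points & $(1-z)/(1+z^2)$\\
 & $q$ and $n$ even & $(1-z)/(1+z)$\\ \hline
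\end{tabular}
\medskip
\caption{The function $f$. The two classes of points are the two $S$-orbits on nondegenerate $1$-spaces.}\label{table}
\end{table}

For the groups of Lie type not covered by Theorem~\ref{t:formula}, put $\nu(x)=\infty$, $z=0$ and $f=1$.

\begin{corollary}\label{c:limits}
Along any sequence of triples $(S,x,y)$ with $S$ of Lie type, $x\ne1$ and $|S|\to\infty$, we have $P(x,y)-f(z)\to0$. In particular, $P(x,y)\to1$ if and only if $q^{\nu(x)}\to\infty$. The possible limits of $P(x,y)$ are exactly $1$ and the numbers $f(Q^{-s})$, $s\ge1$, arising from Table~\ref{table}. Those less than $1/2$ are $1/6$, $1/3$, $3/8$ and $9/20$.
\end{corollary}

These results are asymptotic, and we do not determine the minimum of $P(x,y)$ over all groups of Lie type, small ones included. That minimum is at most $2/15$. Indeed, if $S=\PSL_2(9)\cong A_6$, $x\in S_6$ is a transposition and $y=1$, then the partners of $x$ are the $48$ five-cycles whose fixed point is moved by $x$.

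We mention some related work. Fulman and Guralnick report in \cite[Section 1]{FG} a second proof of a positive lower bound, with an explicit constant, for classical groups of large dimension. We know of no earlier determination of the best constant or of the limits in Table~\ref{table}. Eberhard and Garzoni \cite{EG} obtained a limiting formula for generation by random permutations of given cycle types. For arbitrary matrices, with no group or form involved, the probability that random vectors generate the space under a random matrix is known in control theory as the probability of reachability; see \cite{HJL,Li}.

\subsection{Idea of the proof}
Suppose $\nu(x)<n/2$, and lift $x$ so that its large eigenspace is its fixed space. If $g$ has a nonzero invariant subspace inside this fixed space, then $x$ and $g$ do not generate. In the linear case the same can happen in the dual module, and for symplectic groups in characteristic $2$ the two elements can also share a quadratic form. All other obstructions are exponentially unlikely. For irreducible subgroups this follows from fixed point ratio bounds, as in \cite{FGG}; we use those of Burness \cite{Bu}.

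We count the elements $g$ with no such subspace by M\"obius inversion in the lattice of $g$-invariant subspaces. A given $k$-space lies in a random conjugate of the fixed space of $x$ with probability very close to $z^k$. So the answer is a power series in $z$ whose coefficients are averages of the M\"obius function. By Witt's theorem these averages do not depend on $n$, and they depend very little on the coset. The defining recursion of the M\"obius function then gives the series in closed form. To control its tail, we write the M\"obius function as a value of the Steinberg character. M\"obius inversion was combined with classical geometry in earlier work of Rudvalis and Shinoda \cite{RS} on fixed spaces of random elements.

\subsection{Notation}
Maps act on the left. Random elements are uniformly distributed, and $\Prob$ and $\E$ denote probability and expectation. Constants implied by $\ll$ and $O(\cdot)$ are absolute. We write $\fpr(x,\Omega)$ for the proportion of points of $\Omega$ fixed by $x$. A quantity is \emph{negligible} if its absolute value is at most $(nq)^CQ^{-n/2}$ for an absolute constant $C$. In proving the estimate of Theorem~\ref{t:formula} we may, and do, assume that $n$ exceeds any given absolute constant.

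\section{Generating functions}\label{s:gf}

\subsection{Formed spaces}
Let $V_0=\F_Q^n$ be the natural module for $S$. If $S$ is not linear, let $V=V_0$, with its nondegenerate hermitian, alternating or quadratic form. We write $(\,,)$ for the associated sesquilinear form, and $\kappa$ for the quadratic form in the orthogonal case.

If $S$ is linear, let $V=V_0\oplus V_0^*$, with the form $(v+\phi,v'+\phi')=\phi(v')+\phi'(v)$. In this case \emph{everything is graded}. A subspace is a sum $U_1\oplus U_2$ with $U_1\le V_0$ and $U_2\le V_0^*$, and its dimension is $\dim U_1+\dim U_2$. A vector is an element of one of the two summands. Isometries preserve each summand.

Let $I$ be the isometry group of $V$, so that $I=\GL_n(q)$ in the linear case. Let $L\le I$ be $\SL_n(q)$, $\SU_n(q)$, $\Sp_n(q)$ or $\Omega^\varepsilon_n(q)$, and note that $|I:L|\le 2q$. Let $\Gamma$ be the group of \emph{semisimilarities} of $V$. These are the bijections $g$, semilinear with respect to some $\sigma\in\Aut(\F_Q)$, such that for some scalar $\lambda$ we have
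\begin{equation}\label{e:semi}
(gu,gv)=\lambda(u,v)^\sigma,\qquad\text{and in the orthogonal case}\quad\kappa(gv)=\lambda\kappa(v)^\sigma .
\end{equation}
In the linear case $g$ must preserve or swap the two summands. Since $n>8$, the group $\Gamma$ induces all of $\Aut(S)$ on $S=L/Z(L)$; see \cite[Chapter 2]{KLi}. The kernel consists of the scalars (one for each summand in the linear case). We use the same letter for an automorphism and a lift of it to $\Gamma$.

A \emph{formed space} is a finite-dimensional $\F_Q$-space $U$ with a possibly degenerate form of the same kind as that of $V$. In the linear case this means a pairing between two spaces $U_1$ and $U_2$. Its \emph{type} is its isometry class, and $I(U)$ is its isometry group. It is \emph{nondegenerate} if $(\,,)$ has zero radical.

The \emph{singular radical} $R$ of $U$ is the largest totally singular subspace of the radical. We have $U\cong R\perp U/R$. The space $U/R$ is nondegenerate, with one exception: in the orthogonal case with $q$ even, it may have odd dimension and a $1$-dimensional nonsingular radical. We call such a space \emph{defective}. There is one defective type in each odd dimension.

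We use Witt's theorem throughout: an isometry between subspaces of a nondegenerate space extends to the whole space. In the linear case this is elementary linear algebra.

Fix $y\in\Gamma$, with parameters $\sigma$ and $\lambda$. A \emph{$y$-map} of a formed space $U$ is a $\sigma$-semilinear bijection $U\to U$ satisfying \eqref{e:semi}, which in the linear case swaps the summands exactly when $y$ does. Call $U$ \emph{admissible} if it has a $y$-map. The $y$-maps then form a coset of $I(U)$. By the classification of forms over finite fields:
\begin{itemize}
\item a totally singular space is admissible, unless $S$ is linear, $y$ swaps the summands, and $\dim U_1\ne\dim U_2$;
\item a nondegenerate or defective space is admissible, unless $S$ is orthogonal, $q$ and $\dim U$ are odd, and $\lambda$ is a nonsquare.
\end{itemize}
For $S$ orthogonal and $q$ odd, $\lambda$ is a nonsquare exactly when $y$ swaps the two classes of points.

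\subsection{Averages of the M\"obius function}
For a $y$-map $g$ of $U$, let $\mu_g(U)$ be the value $\mu(0,U)$ of the M\"obius function of the lattice of $g$-invariant subspaces of $U$. Thus $\mu_g(0)=1$, and
\begin{equation}\label{e:mobius}
\sum_{X\le U,\ gX=X}\mu_g(X)=0\qquad\text{if }U\ne0 .
\end{equation}
Define
\[
a(U)=\E\,\mu_g(U),\qquad \alpha(U)=\E\,|\mu_h(U)|,
\]
where $g$ is a random $y$-map of $U$ and $h$ is a random element of $I(U)$. We set $a(U)=0$ if $U$ is not admissible.

\begin{lemma}\label{l:average}
Let $K\le I(U)$ be normalized by a $y$-map $g_0$, and let $\Omega$ be a set of subspaces of $U$ invariant under $K$ and $g_0$. For random $g\in Kg_0$,
\[
\E\sum_{X\in\Omega,\ gX=X}\mu_g(X)=\sum_X\E\big(\mu_g(X)\mid gX=X\big),
\]
where on the right $X$ runs over representatives of the $g_0$-stable $K$-orbits in $\Omega$. If every isometry between members of $\Omega$ is induced by an element of $K$, then the right-hand side is the sum of $a(X)$ over the types occurring in $\Omega$. The same holds for $|\mu|$ and $\alpha$, with $y=1$.
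\end{lemma}

\begin{proof}
If the orbit of $X$ is $g_0$-stable then $\Prob(gX=X)$ is the reciprocal of its size, and otherwise $\Prob(gX=X)=0$. This gives the formula. Under the extra hypothesis, orbits correspond to types, and the orbit of $X$ is stable exactly when $g_0X$ is isometric to $X$, that is, when $X$ is admissible. Moreover $K_X$ induces all of $I(X)$. So, conditionally on $gX=X$, the restriction of $g$ is a random $y$-map of $X$.
\end{proof}

\begin{lemma}\label{l:crapo}
Let $U$ be a formed space with singular radical $R$.
\begin{enumerate}
\item[(i)] $a(U)=a(R)\,a(U/R)$ and $\alpha(U)=\alpha(R)\,\alpha(U/R)$.
\item[(ii)] If $U$ is defective, then $a(U)=-\sum_B a(B)$ and $\alpha(U)\le\sum_B\alpha(B)$, where $B$ runs over the nondegenerate types of dimension $\dim U-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Crapo's complementation theorem \cite{Cr} states that, for an element $X$ of a finite lattice, $\mu(0,1)=\sum\mu(0,B)\mu(B',1)$, summed over the complements $B\le B'$ of $X$. In a lattice of invariant subspaces, distinct complements are incomparable. Hence, for every $g$-invariant $X\le U$,
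\begin{equation}\label{e:crapo}
\mu_g(U)=c_g(X)\,\mu_g(X)\,\mu_g(U/X),
\end{equation}
where $c_g(X)$ is the number of $g$-invariant complements to $X$.

(i) The space $U$ is admissible exactly when $R$ and $U/R$ are. The $y$-maps of $U$ that induce given $y$-maps on $R$ and $U/R$ form a coset of the subgroup $\Hom(U/R,R)$ of $I(U)$. This subgroup is regular on the complements to $R$, so $c_g(R)$ has mean $1$ on the coset. Now average \eqref{e:crapo} with $X=R$.

(ii) Let $X$ be the radical of $U$, which is a line. By \eqref{e:crapo}, $\mu_g(U)=-\sum\mu_g(B)$, summed over the invariant complements $B$ to $X$. The complements to $X$ are nondegenerate, and each nondegenerate type of their dimension occurs, because the defective type is unique. An isometry between two complements extends to $U$ by the identity on $X$. Apply Lemma~\ref{l:average}.
\end{proof}

Let $U\neq0$. The subspaces of $U$ form a geometric lattice, so the poset of proper nonzero subspaces has reduced complex homology only in degree $\dim U-2$ \cite{Fo}. Call this homology group $\St(U)$. If $g$ fixes a chain of subspaces then it fixes each term. Hence the Hopf trace formula, together with P.~Hall's expression of $\mu$ as a reduced Euler characteristic, gives
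\begin{equation}\label{e:steinberg}
\mu_g(U)=(-1)^{\dim U}\tr\big(g,\St(U)\big).
\end{equation}
For an ungraded space, $\St(U)$ is the irreducible Steinberg module of $\GL(U)$. Its character at $h$ has absolute value $|C_{\GL(U)}(h)|_p$ if $h$ is semisimple, where $p$ is the characteristic, and is $0$ otherwise; see \cite{CLT}.

\begin{lemma}\label{l:bound}
If $\dim U=k$, then $\alpha(U)\ll(k+1)^5$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:crapo} it suffices to show that $\alpha(U)\le1$ for totally singular $U$, and to prove the bound for nondegenerate $U$. In the linear case, $\mu_h(U)=\mu_h(U_1)\mu_h(U_2)$ for $h\in I(U)$. The mean square of the Steinberg character of a general linear group is $1$. So the Cauchy--Schwarz inequality gives $\alpha(U)\le1$ if $U$ is totally singular, and also if $U$ is nondegenerate in the linear case.

In the remaining cases,
\[
\alpha(U)=\sum_h\frac{|C_{\GL(U)}(h)|_p}{|C_{I(U)}(h)|},
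\]
summed over the semisimple classes of $I(U)$. We use the standard description of these classes \cite{Wa}. A class is determined by its characteristic polynomial and, in the orthogonal case, by the types of its $\pm1$-eigenspaces. The summand is a product over the following components, where $m$ denotes a multiplicity.
\begin{itemize}
\item In the symplectic and orthogonal cases, an eigenvalue $\pm1$ contributes $q^{m(m-1)/2}$ divided by $|\Sp_m(q)|$ or $|\Or_m^\varepsilon(q)|$. This is at most $4$.
\item Any other self-dual irreducible factor, of degree $d$, contributes
\[
Q^{dm(m-1)/2}/|\GU_m(Q^{d/2})|\le Q^{-dm/2}.
\]
\item A dual pair of distinct irreducible factors of degree $d$ contributes
\[
Q^{dm(m-1)}/|\GL_m(Q^d)|\le4Q^{-dm}.
\]
\end{itemize}
Let $\psi$ be the part of the characteristic polynomial coming from the last two kinds of component. If $\psi$ has degree $j$ and $\omega(\psi)$ components, then the summand is at most $16\cdot4^{\omega(\psi)}Q^{-j/2}$. There are at most $2Q^{i/2}$ such polynomials of each degree $i$. Also $4^{\omega(\psi)}$ is at most the number of ways to write $\psi$ as an ordered product of four such polynomials. Therefore
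\[
\sum_{\deg\psi=j}4^{\omega(\psi)}Q^{-j/2}\le16(j+1)^3 .
\]
There are $O((k+1)^2)$ choices for the multiplicities and types of the eigenvalues $\pm1$, and each choice determines $j$. The lemma follows.
\end{proof}

\subsection{Evaluation of the series}
Consider the formal power series
\[
\Phi(T)=\sum_U a(U)\,T^{\dim U},
\]
where $U$ runs over all types of formed spaces.

\begin{theorem}\label{t:series}
If $S$ is symplectic, then $\Phi(T)=1-T$. In all other cases, $\Phi(T)=f(T)$.
\end{theorem}

\begin{proof}
Let $\rho(T)$, $N(T)$ and $N'(T)$ be the parts of the sum coming from totally singular, nondegenerate and defective types. The zero space is counted in both $\rho$ and $N$. By Lemma~\ref{l:crapo},
\[
\Phi=\rho\cdot(N+N'),
\]
where $N'=-TN$ in the orthogonal case with $q$ even, and $N'=0$ otherwise. Let $E(T)$ and $D(T)$ be the series that count, by dimension, the admissible totally singular types and the admissible nondegenerate types. They are as follows.
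\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{lll}
\text{Case}&E(T)&D(T)\\ \hline
\text{linear, $y$ preserves the summands}&(1-T)^{-2}&(1-T^2)^{-1}\\
\text{linear, $y$ swaps the summands}&(1-T^2)^{-1}&(1-T^2)^{-1}\\
\text{unitary}&(1-T)^{-1}&(1-T)^{-1}\\
\text{symplectic}&(1-T)^{-1}&(1-T^2)^{-1}\\
\text{orthogonal, $q$ odd, $\lambda$ a square}&(1-T)^{-1}&(1+T)/(1-T)\\
\text{orthogonal, $q$ odd, $\lambda$ a nonsquare}&(1-T)^{-1}&(1+T^2)/(1-T^2)\\
\text{orthogonal, $q$ even}&(1-T)^{-1}&(1+T^2)/(1-T^2)
\end{array}
\]

Let $U$ be admissible, and either totally singular or nondegenerate. Every isometry between subspaces of $U$ extends to $U$. So averaging \eqref{e:mobius} with Lemma~\ref{l:average} gives
\begin{equation}\label{e:recursion}
\sum_{X}a(X)=\begin{cases}1&\text{if }U=0,\\0&\text{otherwise,}\end{cases}
\end{equation}
where $X$ runs over the types that embed in $U$.

First multiply \eqref{e:recursion} by $T^{\dim U}$ and sum over the admissible totally singular types $U$. The pair $(U,X)$ is determined by the types of $X$ and $U/X$. For admissible $X$, the space $U$ is admissible exactly when $U/X$ is. Hence $\rho(T)E(T)=1$.

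Next sum over the admissible nondegenerate types $U$. Write $X=R\perp B$, where $R$ is the singular radical. Let $H(R)$ be the hyperbolic space of dimension $2\dim R$ in which $R$ is maximal totally singular. Then $X$ embeds in $U$ exactly when $U\cong H(R)\perp U'$ and $B$ embeds in $U'$. By Witt cancellation, the type of $U'$ is determined by those of $U$ and $R$.

If $B$ is nondegenerate, the embedding condition is that $U'\cong B\perp B'$ for a nondegenerate type $B'$, which is again unique. For admissible $X$, the space $U$ is admissible exactly when $B'$ is. These terms therefore contribute $\rho(T^2)N(T)D(T)$. If there are no defective spaces, we obtain $\rho(T^2)N(T)D(T)=1$, and so
\[
\Phi(T)=\frac{E(T^2)}{E(T)D(T)} .
\]
Substituting the first six rows of the table gives the stated values.

Finally, let $S$ be orthogonal with $q$ even. A defective $B$ embeds in a nondegenerate $U'$ exactly when $\dim U'>\dim B$, whichever of the two types $U'$ has. To see this, note that the perpendicular space of a nonsingular vector of $U'$ is defective, and contains every smaller defective type. These terms thus contribute $\rho(T^2)N'(T)\cdot2T/(1-T^2)$. Since $\rho(T^2)=1-T^2$ and $N'=-TN$, we get
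\[
1=(1+T^2)N-2T^2N=(1-T^2)N .
\]
Therefore $\Phi=(1-T)^2N=(1-T)/(1+T)$.
\end{proof}

\section{Group theory: preliminaries}

\subsection{Orbits on vectors and subspaces}

\begin{lemma}\label{l:witt}
Let $k\le n/2-1$. Every formed space of dimension $k$ embeds in $V$, and every isometry between $k$-dimensional subspaces of $V$ is induced by an element of $L$.
\end{lemma}

\begin{proof}
A formed space of dimension $k$ embeds in a hyperbolic space of dimension $2k$, and this embeds in $V$. If $U\le V$ has dimension $k$, then $U^\perp$ contains a nondegenerate subspace of dimension at least $2$. The isometry group of that subspace fixes $U$ pointwise. It also maps onto $I/L$, as one sees from the determinant, spinor norm or Dickson invariant. Now use Witt's theorem.
\end{proof}

\begin{lemma}\label{l:orbit}
Let $1\le i\le n/2-3$, let $X\le V$ have dimension $i-1$, and let $u\notin X$ be a vector. Let $A=u+X^\perp$, intersected in the linear case with the summand containing $u$. Let $\Delta\subseteq A$ be the orbit of $u$ under the pointwise stabilizer of $X$ in $L$. Then $|\Delta|\gg Q^{n-i}$, and for every affine subspace $A'$ of $A$,
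\[
\frac{|\Delta\cap A'|}{|\Delta|}=\frac{|A'|}{|A|}+O(Q^{i-n/2}).
\]
\end{lemma}

\begin{proof}
In the unitary case put $\kappa(v)=(v,v)\in\F_q$. By Lemma~\ref{l:witt}, we have $\Delta=A\smallsetminus X$ in the linear and symplectic cases, and $\Delta=\{v\in A\smallsetminus X:\kappa(v)=\kappa(u)\}$ in the other two. Put $e=1$ in the former cases and $e=q$ in the latter.

In the latter cases, let $\chi$ be a nontrivial additive character of $\F_q$, and let $Y$ be the direction of $A'$. Then
\[
\Big|\sum_{v\in A'}\chi(\kappa(v))\Big|^2=\sum_{w\in Y}\sum_{v\in A'}\chi\big(\kappa(v+w)-\kappa(v)\big)\le|Y|\,|Y\cap Y^\perp|\le Q^n ,
\]
because the inner sum vanishes unless $w\in Y^\perp$. So $\kappa$ takes each value on $A'$ a number of times that is within $Q^{n/2}$ of $|A'|/q$. In all four cases, then, $|\Delta\cap A'|$ is within $2Q^{n/2}$ of $|A'|/e$. This applies to $A'=A$ as well, and $|A|/e\ge Q^{n-i}\ge8Q^{n/2}$. Both claims follow.
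\end{proof}

For the rest of this subsection and the next, $W$ is a subspace of $V$ of dimension $s$, where $1\le s\le n/2$, and $z=Q^{-s}$. In the linear case we assume instead that each of the two summands of $W$ has dimension $s$. For $U\le V$ and random $h\in L$, put
\[
\theta(U)=\Prob(hU\le W^\perp).
\]
The next lemma and Lemma~\ref{l:x} are in the spirit of the fixed point ratio estimates of Frohardt--Magaard \cite{FM} and Guralnick--Kantor \cite{GK}. We prove the forms that we need.

\begin{lemma}\label{l:theta}
For every subspace $U$ of $V$, the difference $\theta(U)-z^{\dim U}$ is negligible.
\end{lemma}

\begin{proof}
Let $k=\dim U$, and suppose first that $k\le n/2-3$. Choose a basis $u_1,\dots,u_k$ of $U$, and put $v_i=hu_i$ and $X_i=\gen{v_1,\dots,v_i}$. Let $\pi_i$ be the probability that $X_i\le W^\perp$ and $X_i\cap W=0$, so that $\pi_0=1$.

Condition on $v_1,\dots,v_{i-1}$, and assume $X_{i-1}\cap W=0$. Then $v_i$ is uniform on an orbit $\Delta\subseteq A$ as in Lemma~\ref{l:orbit}, and $A\cap W^\perp$ has codimension $s$ in $A$. Hence, conditionally,
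\[
\Prob(v_i\in W^\perp)=z+O(Q^{i-n/2}),\qquad \Prob(v_i\in X_{i-1}+W)\ll Q^{s+2i-n}.
\]
Put $t=\min(s,2)$. The first estimate gives
\[
\pi_i\le Q^{-ti}\prod_{j\le i}\big(1+O(Q^{j+2-n/2})\big)\ll Q^{-ti}.
\]
Considering $s=1$ and $s\ge2$ separately, we deduce that
\[
\pi_{i-1}\big(Q^{i-n/2}+Q^{s+2i-n}\big)\ll Q^{2-n/2}.
\]
Thus $\pi_i=z\pi_{i-1}+O(Q^{2-n/2})$. By considering the first $i$ with $X_i\cap W\neq0$, we also get $0\le\theta(U)-\pi_k\ll kQ^{2-n/2}$. So $\theta(U)=z^k+O(nQ^{2-n/2})$.

If $k>n/2-3$, apply this to a subspace of $U$ of dimension $\lfloor n/2\rfloor-3$. It shows that $\theta(U)$ is negligible, and so is $z^k$.
\end{proof}

\subsection{Invariant subspaces of a random element}

\begin{proposition}\label{p:sieve}
Let $y\in\Gamma$, and let $g$ be a random element of $Ly$. The probability that $W^\perp$ contains no nonzero $g$-invariant subspace differs from $\Phi(z)$ by a negligible amount.
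\end{proposition}

\begin{proof}
Apply \eqref{e:mobius} to the largest $g$-invariant subspace of $W^\perp$. It shows that the indicator function of our event is $\sum\mu_g(U)$, summed over the $g$-invariant $U\le W^\perp$. The coset $Ly$ is invariant under conjugation by $L$, so we may replace $W$ by $h^{-1}W$ for random $h\in L$. By Lemma~\ref{l:average}, the probability is
\begin{equation}\label{e:sieve}
\sum_U b(U)\,\theta(U),\qquad\text{where } b(U)=\E\big(\mu_g(U)\mid gU=U\big).
\end{equation}
Here $U$ runs over representatives of the $y$-stable $L$-orbits on subspaces. There are $O(n^3)$ types of subspaces, and hence $O(qn^3)$ orbits.

We claim that $|b(U)|\ll qn^5$. Assume $U\ne0$. The elements of $Ly$ that stabilize $U$ form a coset $L_Ug_0$. By \eqref{e:steinberg}, $b(U)$ is, up to sign, the trace of $g_0$ on the space of $L_U$-fixed vectors of $\St(U)$. Since $g_0$ has finite order, $|b(U)|$ is at most the dimension of this space. By \eqref{e:steinberg} again, that dimension is at most the mean of $|\mu_h(U)|$ over $h\in L_U$. Now $|I_U:L_U|\le2q$, and $I_U$ induces all of $I(U)$ by Witt's theorem. So $|b(U)|\le2q\,\alpha(U)$, and the claim follows from Lemma~\ref{l:bound}.

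By the claim and Lemma~\ref{l:theta}, we may replace $\theta(U)$ by $z^{\dim U}$ in \eqref{e:sieve}, with negligible error. As $z\le1/Q$, we may then discard the terms with $\dim U>n/2-1$. By Lemmas~\ref{l:witt} and~\ref{l:average}, what remains is the sum of $a(U)z^{\dim U}$ over all types of dimension at most $n/2-1$. This is a partial sum of $\Phi(z)$. By Theorem~\ref{t:series} the coefficient of $T^k$ in $\Phi(T)$ is $O(k+1)$, so the tail is negligible.
\end{proof}

\subsection{Subspaces fixed by $x$}\label{ss:x}
Let $1\ne x\in\Aut(S)$. Call $x$ \emph{small} if $\nu(x)<n/2$. In that case the large eigenspace of a lift of $x$ is unique, and so is defined over $\F_Q$. We choose the lift so that the corresponding eigenvalue is $1$, and in the linear case so that it lies in $I=\GL_n(q)$. In the other cases too the lift lies in $I$, since its fixed space is too large to be totally isotropic. Put $W=(x-1)V$. Then $W^\perp$ is the fixed space of $x$, and $W$ is as in the previous subsections, with $s=\nu(x)$.

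If $x$ is not small, we choose any lift and put $W=V$, so that $W^\perp=0$.

\begin{lemma}\label{l:x}
With this notation, the following hold.
\begin{enumerate}
\item[(i)] For each $c\in\F_Q^\times$, at most $2Q^{n/2}$ vectors $v\notin W^\perp$ satisfy $xv=cv$.
\item[(ii)] Let $u\ne0$ be a vector, and let $U'\le V$ have dimension at most $n/2$. For random $h\in L$, the probability that $xhu\in hU'$ and $hu\notin W^\perp$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $x$ swaps the summands in the linear case, there is no such vector. Otherwise we work in each summand separately. If $x$ is a linear map, then each eigenspace not contained in $W^\perp$ has dimension at most $n/2$. If $x$ is semilinear for a nontrivial field automorphism with fixed field $F_0$, then the solutions form an $F_0$-space. Solutions independent over $F_0$ are independent over $\F_Q$, so there are at most $|F_0|^n\le Q^{n/2}$ of them.

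(ii) Put $v=hu$. By (i) and Lemma~\ref{l:orbit} with $i=1$, the probability that $xv\in\gen v$ and $v\notin W^\perp$ is $O(Q^{2-n/2})$. Now condition on a value of $v$ with $xv\notin\gen v$. Then $h=h_1h_0$, where $h_0$ is fixed and $h_1$ is random in $L_v$. By Lemma~\ref{l:orbit} with $i=2$, the vector $h_1^{-1}xv$ is uniform on a set of size $\gg Q^{n-2}$. It lies in $h_0U'$ with probability $O(Q^{2-n/2})$.
\end{proof}

\section{Proof of Theorem~\ref{t:formula}}

Let $G=\gen{S,x,y}$, and let $g$ be a random element of $Ly$. Its image in $\Aut(S)$ is a random element of $Sy$. Let $W$ be as in Section~\ref{ss:x}, and define two events.
\begin{itemize}
\item $\cE$: the space $W^\perp$ contains no nonzero $g$-invariant subspace.
\item $\cF$: the group $S$ is symplectic, $q$ is even, and $x$ and $g$ fix a common element of $\cK$.
\end{itemize}
Here $\cK$ is the set of quadratic forms that polarize to the symplectic form. The group $\Gamma$ acts on $\cK$ by $(g\kappa)(gv)=\lambda\kappa(v)^\sigma$, where $\lambda$ and $\sigma$ are the parameters of $g$. Scalars act trivially. The group $L$ has two orbits on $\cK$, of sizes $q^{n/2}(q^{n/2}\pm1)/2$, and both are $\Gamma$-invariant.

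Any two forms in $\cK$ differ by $(\cdot,w)^2$ for a unique $w\in V$. A direct calculation shows that
\begin{equation}\label{e:forms}
\text{if $g$ fixes $\kappa$, then $g$ fixes $\kappa+(\cdot,w)^2$ exactly when $gw=\lambda^{1/2}w$.}
\end{equation}
We also need the well-known fact \cite{Dy} that every isometry $h$ fixes some form in $\cK$. To see it, take $\kappa\in\cK$ and write $\kappa(hv)+\kappa(v)=\ell_0(v)^2$ with $\ell_0$ linear. As $\ell_0$ vanishes on the fixed space of $h$, we have $\ell_0=\ell\circ(h-1)$ for some linear form $\ell$. Then $h$ fixes $\kappa+\ell^2$.

We use two results on maximal subgroups. A core-free maximal subgroup $M$ of $G$ is a non-subspace subgroup, in the sense of \cite{Bu}, provided that $M\cap S$ is irreducible on $V_0$ and, for $S$ symplectic with $q$ even, fixes no element of $\cK$.

\begin{theorem}[Burness {\cite[Theorem 1 and Table 1]{Bu}}]\label{t:burness}
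If $M$ is a maximal non-subspace subgroup of $G$ and $x'\in G$ has prime order, then
\[
\fpr(x',G/M)<|x'^G|^{-1/2+1/n+\iota},\qquad\text{where } 0\le\iota\ll1/n .
\]
\end{theorem}

\begin{theorem}[Guralnick--Larsen--Tiep {\cite[Theorem 1.2]{GLT}}]\label{t:glt}
An almost simple group whose socle is of Lie type, of rank $r$ over $\F_q$, has $O(r^6+r\log\log q)$ conjugacy classes of maximal subgroups.
\end{theorem}

\begin{proposition}\label{p:reduction}
The difference $P(x,y)-\Prob(\cE\smallsetminus\cF)$ is negligible.
\end{proposition}

\begin{proof}
No nonzero $L$-invariant subspace lies in $W^\perp$, and $L$ fixes no element of $\cK$. So if $\cE$ fails or $\cF$ holds, then $x$ and $g$ do not generate $G$.

Conversely, suppose that $\gen{x,g}\ne G$. Then $\gen{x,g}$ lies in a maximal subgroup $M$ with $MS=G$. By Theorem~\ref{t:glt}, it suffices to fix such an $M$ and to show that the following has negligible probability: $\cE\smallsetminus\cF$ holds, and $x$ and $g$ lie in a common conjugate of $M$.

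We use the counting argument of \cite[Lemmas 3.1 and 3.2]{FGG}. The group $S$ is transitive on the $|G:M|$ conjugates of $M$, and each of them contains a proportion $1/|G:M|$ of $Sy$. Hence:
\begin{itemize}
\item[$(*)$] if a set of conjugates of $M$ makes up a proportion $\delta$ of all the conjugates, then $g$ lies in one of them with probability at most $\delta$.
\end{itemize}

\textbf{Case 1:} $M\cap S$ is reducible on $V_0$. Passing to a perpendicular space or an annihilator if necessary, we find a subspace $U\le V$ fixed by $M\cap S$, with $0<\dim U\le n/2$. Let $\cU$ be its $M$-orbit, so that $|\cU|\le|\Out(S)|\ll nq$. Let $Y\neq 0$ be the sum of the members of $\cU$. It is $M$-invariant.

Choose a basis of each member of $\cU$. If $h\in L$ and $x\in hMh^{-1}$, then for each basis vector $u$ there is some $U'\in\cU$ with $xhu\in hU'$. Apply Lemma~\ref{l:x}(ii) to the at most $n|\cU|^2$ pairs $(u,U')$. It shows that only a negligible proportion of the elements $h$ satisfy both $x\in hMh^{-1}$ and $hY\not\le W^\perp$. By $(*)$, the probability that $g$ lies in one of the corresponding conjugates is negligible. If $g$ lies in any other conjugate $hMh^{-1}$ containing $x$, then $hY$ is a nonzero $g$-invariant subspace of $W^\perp$, and $\cE$ fails.

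\textbf{Case 2:} $S$ is symplectic, $q$ is even, and $M\cap S$ is irreducible and fixes some $\kappa\in\cK$. By \eqref{e:forms}, $\kappa$ is the only form fixed by $M\cap S$, so $M$ fixes $\kappa$. Hence $\cF$ holds whenever $x$ and $g$ lie in a conjugate of $M$.

\textbf{Case 3:} $M$ is a non-subspace subgroup. Let $x'$ be a power of $x$ of prime order. Every proper subgroup of $S$ has index at least $Q^{n-3}$ (see \cite[Table 5.2.A]{KLi}), so $|x'^G|\ge Q^{n-3}$. By Theorem~\ref{t:burness},
\[
\fpr(x,G/M)\le\fpr(x',G/M)\le Q^{-n/2+O(1)} .
\]
Now apply $(*)$ to the conjugates of $M$ that contain $x$.
\end{proof}

\begin{proposition}\label{p:forms}
Let $S$ be symplectic with $q$ even. Then $\Prob(\cE\cap\cF)$ differs from $2z(1-z)/(1+z)$ by a negligible amount.
\end{proposition}

\begin{proof}
For each $\kappa\in\cK$, the orbit sizes give
\[
\Prob(g\kappa=\kappa)=2q^{-n}\big(1+O(q^{-n/2})\big).
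\]
If $x$ is not small, then it fixes $O(q^{n/2})$ forms, by \eqref{e:forms} and Lemma~\ref{l:x}(i). So $\Prob(\cF)$ is negligible, as is $z$.

Now let $x$ be small. It is an isometry, so it fixes some form. By \eqref{e:forms} it fixes exactly $|W^\perp|=zq^n$ forms. If $x$ and $g$ both fix two distinct forms, then \eqref{e:forms} gives a $g$-invariant line in $W^\perp$, and $\cE$ fails. Therefore
\[
\Prob(\cE\cap\cF)=\sum_{\kappa:\ x\kappa=\kappa}\Prob(g\kappa=\kappa)\,\Prob(\cE\mid g\kappa=\kappa).
\]
Conditionally on $g\kappa=\kappa$, the element $g$ is uniform on a union of two cosets of $\Omega(V,\kappa)$ in the group of semisimilarities of $\kappa$. Apply Proposition~\ref{p:sieve} and Theorem~\ref{t:series} to the orthogonal space $(V,\kappa)$, with the same subspace $W$. They give $\Prob(\cE\mid g\kappa=\kappa)=(1-z)/(1+z)$, up to a negligible error. The result follows.
\end{proof}

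\begin{proof}[Proof of Theorem~\ref{t:formula}]
If $x$ is small, then $\Prob(\cE)-\Phi(z)$ is negligible by Proposition~\ref{p:sieve}. This is also true if $x$ is not small, since then $\Prob(\cE)=1$, $z\le Q^{-n/2}$ and $\Phi(z)=1+O(z)$. Unless $S$ is symplectic with $q$ even, $\cF$ is empty, and the estimate follows from Proposition~\ref{p:reduction} and Theorem~\ref{t:series}. In the remaining case, Proposition~\ref{p:forms} shows that, up to a negligible error, $P(x,y)$ equals
\[
1-z-\frac{2z(1-z)}{1+z}=\frac{(1-z)^2}{1+z}.
\]

For the last assertion, let $S=\PSL_n(4)$, let $x$ be the standard field automorphism, and let $y=1$. Then $f(z)=f(0)=1$. The element $x$ fixes a proportion $3/(2^n+1)$ of the $1$-spaces. Since $S$ is $2$-transitive on $1$-spaces, the number of them fixed by $g$ has mean $1$ and mean square $2$. By Cauchy--Schwarz, $g$ fixes a $1$-space with probability at least $1/2$. Conjugating $g$ by a random element of $S$, we obtain
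\[
1-P(x,y)\ge\frac{3}{2(2^n+1)}\ge Q^{-n/2}. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{t:main}}

We first show that the value $1/6$ is approached from below. The classification of pairs by two characteristic polynomials used here is Levelt's rigidity argument for hypergeometric groups; see \cite[Section 3]{BeH}.

\begin{proposition}\label{p:below}
Let $S=\Sp_{2m}(2)$ with $m\ge3$, and let $x$ be a transvection. Then
\[
P(x,1)\le\frac{4^m-4}{6(4^m-1)}<\frac16 .
\]
\end{proposition}

\begin{proof}
The transvections are the $4^m-1$ maps $x_v\colon w\mapsto w+(w,v)v$ with $v\ne0$, and they are all conjugate. So $P(x,1)\le N/(4^m-1)$, where $N$ is the number of $S$-orbits on pairs $(g,v)$ with $\gen{g,x_v}=S$. Given such a pair, let $\chi_1(t)$ and $\chi_2(t)$ be the characteristic polynomials of $g$ and $x_vg$.

\emph{The polynomials determine the orbit.} The span of the vectors $g^iv$ is invariant under $g$ and $x_v$. So $v,gv,\dots,g^{2m-1}v$ is a basis of $V$, and $\chi_1$ determines the matrix of $g$ in this basis. Since $x_vg-g$ has rank one,
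\[
\chi_2(t)/\chi_1(t)=1+\sum_{i\ge1}(g^iv,v)\,t^{-i}.
\]
Hence the Gram matrix of the basis is determined too.

\emph{They are coprime.} Suppose that $c$ is a common root in the algebraic closure. Take a vector $w\ne0$ with $gw=cw$, and a linear form $\ell\ne0$ with $\ell\circ x_vg=c\ell$. Then
\[
0=\ell(x_vgw-gw)=c\,(w,v)\,\ell(v).
\]
So either $\gen w$ or $\ker\ell$ is invariant under $\gen{g,x_v}$. This contradicts the absolute irreducibility of $S$.

\emph{Neither vanishes at $1$.} Suppose that $g$ fixes a vector $w\ne0$. Then $(w,v)=1$ by irreducibility. Now $g$ fixes some $\kappa\in\cK$, and by \eqref{e:forms} it also fixes $\kappa+(\cdot,w)^2$. One of these two forms takes the value $1$ at $v$, and is therefore fixed by $x_v$. This is a contradiction. The same argument applies to $x_vg$.

Both polynomials are self-reciprocal, so $\chi_j(t)=t^m\phi_j(t+t^{-1})$ with $\phi_j$ monic of degree $m$. The $\phi_j$ are coprime, and $\phi_j(0)=\chi_j(1)=1$. Let $c_m$ be the number of such pairs $(\phi_1,\phi_2)$. Over $\F_2$ there are $2^{d-1}$ polynomials of degree $d\ge1$ with constant term $1$. Taking out the greatest common divisor from an arbitrary pair of such polynomials of equal degree gives
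\[
\frac{1-T}{1-2T}\sum_{m\ge0}c_mT^m=\frac{1-3T}{1-4T}.
\]
Thus $N\le c_m=(4^m-4)/6$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:limits}]
It suffices to prove that $P(x,y)-f(z)\to0$ along sequences in which the rank is bounded or tends to infinity. If the rank is bounded, then $q\to\infty$ and $f(z)\to1$. Also $P(x,y)\to1$, by the proof of \cite[Theorem 4.1]{FGG}, which rests on the fixed point ratio bound of Liebeck and Saxl \cite{LSa}. If the rank tends to infinity, then $S$ is eventually classical, and the error in Theorem~\ref{t:formula} tends to $0$ uniformly in $q$.

Each function in Table~\ref{table} is strictly decreasing on $[0,1/2]$, with $f(0)=1$. Only finitely many values of $z$ exceed any given positive number. In each row of the table, every value $\nu(x)=s\ge1$ occurs in arbitrarily large dimension. This proves the statements on convergence to $1$ and on the possible limits. Inspection of the table shows that $f(z)<1/2$ only in the following cases.
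\[
\begin{array}{ll}
f=1/6: & S=\Sp_n(2),\ \nu(x)=1;\\
f=1/3: & S=\SL_n(2)\text{ with }y\in S,\text{ or }S=\Omega^\pm_n(2),\text{ and }\nu(x)=1;\\
f=3/8: & S=\POm^\varepsilon_n(3),\ \nu(x)=1,\ y\text{ preserves both classes of points};\\
f=9/20: & S=\Sp_n(2)\text{ with }\nu(x)=2,\text{ or }S=\Sp_n(4)\text{ with }\nu(x)=1.
\end{array}
\]
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For $n\ge6$ the group $\Sp_n(2)$ has no outer automorphisms, and its elements with $\nu(x)=1$ are the transvections. The theorem now follows from Corollary~\ref{c:limits}, the list in its proof, and Proposition~\ref{p:below}.
\end{proof}

\end{document}
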